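\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examp}[theorem]{Example}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\liet}{\mathfrak t}
\newcommand{\lies}{\mathfrak s}
\newcommand{\liep}{\mathfrak p}
\newcommand{\emm}{\mathbf M}
\newcommand{\enn}{\mathbf N}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\quott}{/\!/}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}

\title[The residue formula for reduced spaces]{A Short Proof of the Residue Formula for Quasi-Hamiltonian Reduced Spaces, with a Correction}
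\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeffrey and Song \cite{JS} stated a formula for intersection pairings on the reduced space of a compact quasi-Hamiltonian $G$-space, as a sum of iterated residues over fixed point components of subtori. As printed, the formula omits some components and is false in general. We prove the complete formula, and we show that nothing is omitted when the normal weights are roots. The proof uses Fourier series on the maximal torus, abelian localization and partial fractions. It includes a short proof of Szenes' theorem, and it needs no induction on the rank or on the hyperplane arrangement.
\end{abstract}

\maketitle

\section{Introduction}

Jeffrey and Song \cite[Theorem 5.5]{JS} extended the residue formula of \cite{JK3} from moduli spaces of bundles to general quasi-Hamiltonian reduced spaces. They pass to a noncompact and possibly singular Hamiltonian space and apply the wall-crossing theorem of \cite{GK}. They then argue by induction on the rank, carrying a diagonal basis through the induction. The purpose of this article is to give a direct proof.

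The statement first has to be corrected. The sum in \cite{JS} runs over the components $F$ of the fixed point sets of subtori $S\subset T$ such that $T/S$ acts locally freely at \emph{every} point of $F$. That formula fails for a rotating sphere, and also for a simply connected group (Examples \ref{x:sphere} and \ref{x:cp5}). The sum must include each $F$ such that $T/S$ acts locally freely at \emph{some} point. Theorem \ref{t:main} is this corrected formula, for all the spaces, classes and regular values considered in \cite{JS}. Corollary \ref{c:roots} recovers the shorter sum when the normal weights are roots.

The plan of the proof is to expand the pairing in a Fourier series on $T$, localize each coefficient, and sum the series. The coefficients are those found by Alekseev, Meinrenken and Woodward \cite{AMW1} by means of noncommutative Weil algebras. Their series was converted into residues by Plamenevskaya \cite{P} for $SU(2)$, and the use of Szenes' theorem for this purpose is proposed in \cite[Section 6]{JS}. We obtain the coefficients from a neighbourhood of $\Phi^{-1}(T)$ and a Thom form. This is the abelianization of Meinrenken \cite{Me} and Loizides \cite{L}, and the latter also points out the link with Bernoulli series. Sections 2--4 reduce their ideas, together with those of \cite{JK1,Ma}, to four short lemmas, which we prove.

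The new simplification is in the summation of the series. Szenes \cite{Sz} first deforms the Orlik--Solomon relations to show that his formula is independent of the diagonal basis, and then argues by deletion and restriction of hyperplanes. Brion and Vergne \cite{BV2} go through Eisenstein series; see also the appendix of \cite{BBV}. We observe that it is enough to divide the summand by the product of all the linear forms \emph{before} expanding it in partial fractions. Each resulting term sees only one basis, on both sides of the formula, and the theorem reduces to one variable. Consequently the proof of Theorem \ref{t:main} quotes nothing beyond the textbook facts in Section 1.3.

The rest of Section 1 fixes conventions and proves Szenes' theorem. Section 2 constructs a torus-valued moment map, Section 3 relates its quotient to the reduced space, and Section 4 gives the Fourier expansion. The residue formula is proved in Section 5 and compared with \cite{JS} in Section 6. Section 7 contains examples.

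\subsection{Group-valued moment maps}

Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $W$. Fix an invariant inner product on $\lieg$, and use it to identify $\liet^*$ with $\liet$. Let $\Lambda\subset\liet$ be the kernel of $\exp$ and $\Lambda^w$ the dual lattice. Write $(\exp X)^\xi=e^{2\pi i\langle\xi,X\rangle}$ for $\xi\in\Lambda^w$. Let $\D$ be the product of the $n_+$ positive roots, regarded as elements of $\Lambda^w$.

Groups act on the left, $X_M(x)=\frac{d}{ds}\big|_{s=0}\exp(sX)x$, and the Cartan differential is $d_X=d-\iota(X_M)$. Let $\theta,\bar\theta$ be the left and right Maurer--Cartan forms. By the Maurer--Cartan equations, the form
\[
\chi(X)=\tfrac1{12}\langle\theta,[\theta,\theta]\rangle+\tfrac12\langle\theta+\bar\theta,X\rangle
\]
is equivariantly closed for the conjugation action.

\begin{defn}[\cite{AMM}]
A quasi-Hamiltonian $G$-space consists of a $G$-manifold $M$, an invariant 2-form $\omega$ and an equivariant map $\Phi:M\to G$ satisfying
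\[
d_X\omega=-\Phi^*\chi(X),\qquad
\ker\omega_x=\{X_M(x):\Ad_{\Phi(x)}X=-X\}.
\]
\end{defn}

Throughout, $M$ is compact, $c\in T$ is a regular value of $\Phi$, and $Z=\Phi^{-1}(c)$. If $X_M(x)=0$ at $x\in Z$, then $\Ad_cX=X$ and $\langle\Phi^*\theta,X\rangle_x=0$, so $X=0$. Thus stabilizers along $Z$ are finite. When $c$ is central we put $M_{\rm red}=Z/G$. In integrals over quotients, each component is weighted by the reciprocal of the order of its generic stabilizer.

Two conventions are needed for the terms of the residue formula to be defined. First, the inner product is rational on $\Lambda$. (In \cite[Section 6]{JS} it is integral.) Second, $M$ is oriented; if $c$ is central, the orientation agrees along $Z$ with the one defined by $\omega$. The second convention costs no generality. Such an orientation exists whenever half the sum of the positive roots is a weight \cite[Section 3.1]{AMW2}. This can be arranged by replacing $G$ with a finite cover $G'$, $M$ with $M\times_GG'$ and $c$ with a lift, which leaves $Z$ and its quotients unchanged.

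\subsection{Szenes' theorem}

Let $V$ be a real vector space of dimension $\ell$, with a lattice $\enn$ and dual lattice $\emm\subset V^*$. For a finite set $\Delta\subset\emm\setminus\{0\}$, let $R_\Delta$ be the ring of complex polynomials on $V$ with the elements of $\Delta$ inverted. A point of $V$ is \emph{$\Delta$-regular} if no element of $\Delta$ vanishes there. A point $t\in V^*$ is \emph{generic} if $t\notin\emm+L$ for every proper subspace $L$ spanned by a subset of $\Delta$.

For an ordered basis $\sigma=(\alpha_1,\dots,\alpha_\ell)$ of $V^*$ taken from $\Delta$, put
\[
q_\sigma=\frac1{\alpha_1\cdots\alpha_\ell},\qquad
\Res^\sigma=\Res_{\alpha_1=0}\cdots\Res_{\alpha_\ell=0}.
\]
The functional $\Res^\sigma$ applies to meromorphic germs at $0$ with poles along $\Delta$. It extracts the coefficient of $q_\sigma$ in an iterated Laurent expansion. It therefore kills directional derivatives, and it depends only on the homogeneous part of degree $-\ell$.

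\begin{defn}
A set $OB$ of such ordered bases is a \emph{diagonal basis} if every $q_\tau$ is a linear combination of the $q_\sigma$ with $\sigma\in OB$, and $\Res^\tau q_\sigma=\delta^\tau_\sigma$ for $\sigma,\tau\in OB$.
\end{defn}

Each total order on $\Delta$ determines a diagonal basis \cite[Proposition 14]{BV1}; we allow any. If $\Delta$ does not span $V^*$, then $OB$ is empty. If $V=0$, then $OB$ consists of the empty basis.

Let $\emm_\sigma$ be the lattice generated by $\sigma$. The set
\[
\mathcal R(t,\sigma)=\Bigl\{m\in\emm:\ t-m\in\sum_{\alpha\in\sigma}[0,1)\,\alpha\Bigr\}
\]
is a system of representatives for $\emm/\emm_\sigma$. Put
\[
K_\sigma(t,X)=\frac1{|\emm/\emm_\sigma|}\sum_{m\in\mathcal R(t,\sigma)}
\frac{e^{(t-m)(X)}}{\prod_{\alpha\in\sigma}(1-e^{\alpha(X)})}.
\]

\begin{theorem}[Szenes \cite{Sz}]\label{t:sz}
Let $f\in R_\Delta$. As distributions on the open set of generic $t$,
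\begin{equation}\label{e:sz}
\sum_{n\in\enn,\ \Delta\text{\rm-regular}}f(2\pi in)\,e^{2\pi i\,t(n)}
=\sum_{\sigma\in OB}\Res^\sigma\bigl(f(X)K_\sigma(t,X)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
The coefficients grow at most polynomially, so the series is a distribution.

Suppose first that $\Delta$ does not span. Given a generic point, there is a $w\in\enn$, annihilated by $\Delta$, such that $t(w)\notin\ZZ$ near that point. The coefficients are polynomial in the direction $w$, so a power of $1-e^{2\pi i\,t(w)}$ kills the series. Hence both sides vanish. From now on $\Delta$ spans.

\emph{Step 1: the case $\Delta=\sigma$.} The function $t\mapsto e^{tz}/(1-e^z)$ on $(0,1)$ has Fourier coefficients $1/(2\pi in-z)$. Multiplying by $z^k$ with $k<0$ and taking residues gives
\[
\sum_{n\ne0}(2\pi in)^ke^{2\pi int}=\Res_{z=0}\frac{z^ke^{tz}}{1-e^z}\qquad(0<t<1).
\]
Differentiation in $t$ extends this to all $k\in\ZZ$. Since $R_\sigma$ is spanned by Laurent monomials in $\sigma$, products of these identities give \eqref{e:sz} for $\emm_\sigma$ and its dual lattice. Now average over the translates $t-m$, $m\in\emm/\emm_\sigma$. On the left this removes the frequencies outside $\enn$, and on the right it produces $K_\sigma$.

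\emph{Step 2: $R_\Delta=\sum_{\sigma\in OB}R_\sigma$.} The right side contains every $q_\tau$, and it is stable under differentiation and multiplication by polynomials. So it contains $R_\tau$ for every basis $\tau\subset\Delta$. It remains to reduce a fraction $\prod\alpha^{-k_\alpha}$, $k_\alpha\geq 0$, to fractions with independent denominators. Order $\Delta$. If the denominators are dependent, one of them is a combination $\alpha_0=\sum b_j\alpha_j$ of later ones, and we multiply by $1=\sum b_j\alpha_j/\alpha_0$. In each new term the vector $(k_\alpha)$ is nonnegative, has the same sum, and is lexicographically larger. So the process stops.

\emph{Step 3: the general case.} Let $\Pi=\prod_{\alpha\in\Delta}\alpha$. Applying Step 2 to $f/\Pi$, we may assume that $f=\Pi g$ with $g\in R_\sigma$ and $\sigma\in OB$. Then $f$ vanishes at the points which are $\sigma$-regular but not $\Delta$-regular. By Step 1, the left side of \eqref{e:sz} is $\Res^\sigma(fK_\sigma)$.

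Let $\tau\in OB$ with $\tau\neq\sigma$. The function $\Pi K_\tau$ is holomorphic at $0$. Hence the degree $-\ell$ part of $fK_\tau=g\,\Pi K_\tau$ is a finite combination of Laurent monomials in $\sigma$. Each of these is either a derivative or $q_\sigma$, and $\Res^\tau$ kills both. So the right side of \eqref{e:sz} is also $\Res^\sigma(fK_\sigma)$.
\end{proof}

Step 1 is the initial case of the induction in \cite{Sz}, and Step 2 is standard (compare \cite{BV1}). Step 3 replaces the rest of that proof.

\subsection{Equivariant forms}

We use three standard facts.

\begin{enumerate}
\item[(E1)] \emph{Thom forms} \cite[Chapter 10]{GS}. An oriented orthogonal representation of $T$ carries a closed equivariant form, of degree equal to its dimension and of integral $1$, with compact support in any given ball about $0$. Its restriction to $0$ is the equivariant Euler class. For a complex representation this class is the product of the weights.

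\item[(E2)] \emph{Cartan's theorem} \cite[Chapter 5]{GS}. For a locally free action of a compact group, a closed equivariant form $\beta$ can be written $\beta=\kappa(\beta)+d_X\lambda$ with $\kappa(\beta)$ closed and basic. Both $\kappa(\beta)$ and $\lambda$ are obtained from $\beta$ by pointwise operations involving a connection, so they vanish outside the support of $\beta$. The map $\kappa$ is multiplicative. Preceded by restriction to a level set, it is the Kirwan map.

\item[(E3)] \emph{Abelian localization} \cite{AB}, \cite[Theorem 7.13]{BGV}. Let a torus act on a compact oriented manifold $M$, let $\xi$ be in its Lie algebra, and let $\gamma$ be an invariant form with $d_{2\pi i\xi}\gamma=0$. Then
\[
\int_M\gamma=\sum_F\int_F\frac{\gamma}{e_F(2\pi i\xi)}.
\]
Here $F$ runs over the components of the zero set of $\xi_M$, and $e_F$ is the equivariant Euler class of the normal bundle, oriented compatibly with $F$ and $M$.
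\end{enumerate}

\section{Construction}

Let $\liep=\liet^\perp\subset\lieg$. For a small open ball $B\subset\liep$ about $0$, the map $(t,Y)\mapsto t\exp Y$ identifies $T\times B$ with a tubular neighbourhood of $T$ in $G$, equivariantly for conjugation by $T$. We take $B$, and a neighbourhood $O$ of $c$ in $T$, so small that $O\exp B$ consists of regular values of $\Phi$. On the open set $U=\Phi^{-1}(T\exp B)$ write
\[
\Phi=\phi\exp\psi,\qquad \phi:U\to T,\quad\psi:U\to B.
\]
Then $\phi$ is $T$-invariant and is a submersion over $O$, while $\psi$ is $T$-equivariant and proper.

\begin{lemma}\label{l:form}
There is a closed $T$-invariant 2-form $\tilde\omega$ on $U$ such that $\iota(X_M)\tilde\omega=\langle\phi^*\theta,X\rangle$ for $X\in\liet$. It has the same pull-back as $\omega$ to any submanifold contained in $\Phi^{-1}(T)$.
\end{lemma}

\begin{proof}
Let $\pi:T\exp B\to T$ be the projection, and let $Q$ be the de Rham homotopy operator of the retraction $t\exp(sY)$, $0\le s\le1$. The retraction is equivariant, so for $X\in\liet$
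\[
\chi(X)=\langle\pi^*\theta,X\rangle+d_XQ\chi(X).
\]
On the velocity of the path $t\exp(sY)$, the forms $\theta$ and $\bar\theta$ take the values $Y$ and $\Ad_tY$, which are orthogonal to $X$. Hence $Q$ kills the 1-form part of $\chi(X)$. So $\varpi=Q\chi(X)$ is an invariant 2-form independent of $X$, and its pull-back to $T$ is zero. Put $\tilde\omega=\omega+\Phi^*\varpi$. Then $d_X\tilde\omega=-\langle\phi^*\theta,X\rangle$, as required.
\end{proof}

\section{Equivariant Poincar\'e dual}

The positive roots make $\liep$ a complex representation of $T$. Let $o_\liep$ be $(-1)^{n_+}$ times its complex orientation. Let $\Theta$ be a Thom form for $o_\liep$, supported in $B$. By (E1),
\begin{equation}\label{e:thom}
\Theta|_0=(-1)^{n_+}\D.
\end{equation}
Let $A_j$ and $y_j$ be the components, in an orthonormal basis of $\liet$, of a $T$-connection near $Z$ and of $\phi^*\theta$. We orient $Z/T$ so that along $Z$
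\begin{equation}\label{e:or}
o_M=o_{Z/T}\wedge\psi^*o_\liep\wedge\prod_j(A_j\wedge y_j),
\end{equation}
and we orient $\phi^{-1}(c)/T$ by the first two factors.

\begin{lemma}\label{l:dual}
For $\eta\in H_T^*(M)$,
\[
\int_{\phi^{-1}(c)/T}\kappa(\eta\,\psi^*\Theta)\,e^{\tilde\omega}=\int_{Z/T}\kappa(\eta)\,e^\omega.
\]
\end{lemma}

\begin{proof}
The map $\psi:\phi^{-1}(c)\to B$ is a proper equivariant submersion. Parallel transport along rays, for an invariant Ehresmann connection, identifies it with $Z\times B\to B$. Compute $\kappa$ with a connection pulled back from $Z$. Then $\kappa(\psi^*\Theta)$ is closed and compactly supported, and its integral over the fibres of $(Z\times B)/T\to Z/T$ is $1$. It is therefore Poincar\'e dual to the zero section.
\end{proof}

\begin{lemma}[compare \cite{Ma}]\label{l:weyl}
If $c$ is central and $\eta\in H_G^*(M)$, then
\[
\int_{M_{\rm red}}\kappa(\eta)\,e^\omega=\frac1{|W|}\int_{Z/T}\kappa(\D\eta)\,e^\omega,
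\]
where $M_{\rm red}$ has its symplectic orientation.
\end{lemma}

\begin{proof}
The fibration $Z/T\to Z/G$ has vertical tangent bundle $(Z\times\liep)/T$. With the complex orientation its Euler class is $\kappa(\D)$. The fibre integral of this class is the Euler characteristic $|W|$ of $G/T$.

It remains to compare orientations. Let $A_a$ and $y_a$ be orthonormal components of a $G$-connection and of $\Phi^*\theta$. Along $Z$ the form $\omega-\sum A_a\wedge y_a$ is horizontal, so $o_M=o_{M_{\rm red}}\wedge\prod_a(A_a\wedge y_a)$. Each root plane contributes $A_1y_1A_2y_2=A_1A_2\,(-y_1y_2)$. Hence \eqref{e:or} does give the fibres the complex orientation.
\end{proof}

\section{Fourier series}

The next lemma is the torus-valued form of a property of the twisted Duistermaat--Heckman distributions of \cite{JK1}; compare \cite{Me} and \cite[Section 2.1]{L}.

\begin{lemma}\label{l:dh}
Let $H$ be a torus with an invariant metric, acting on an oriented manifold $N$. Let $\omega$ be a closed invariant 2-form and $\phi:N\to H$ an invariant map with $\iota(X_N)\omega=\langle\phi^*\theta,X\rangle$. Let $\beta$ be a closed equivariant form with compact support. Then the sum over the weights $\xi$ of $H$
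\[
u(t)=\sum_\xi t^{-\xi}\int_N\beta(2\pi i\xi)\,e^\omega\phi^\xi
\]
is a distribution on $H$, and each integrand is $d_{2\pi i\xi}$-closed. On any open set $O$ over which $\phi$ is a submersion, $u$ is the smooth function
\[
u(t)=\vol(H)^2\int_{\phi^{-1}(t)/H}\kappa(\beta)\,e^\omega.
\]
The quotient is oriented as in Section 3, by $o_N=o_{\phi^{-1}(t)/H}\wedge\prod_j(A_j\wedge y_j)$.
\end{lemma}

\begin{proof}
The hypothesis on $\omega$ gives $d_{2\pi i\xi}(e^\omega\phi^\xi)=0$. For a polynomial $p$, let $p(\partial)$ be the invariant differential operator on $H$ with $p(\partial)t^\xi=p(2\pi i\xi)t^\xi$. For an equivariant form $\lambda=\sum p_k\lambda_k$ and a function $h\in C^\infty(H)$, put
\[
\lambda\cdot h=\sum_k\phi^*(p_k(\partial)h)\,\lambda_k\,e^\omega.
\]
Taking $h=t^\xi$ shows that $u$ is the Fourier series of the distribution $h\mapsto\int_N\beta\cdot h$, relative to Haar measure of mass $1$. Moreover $(d_X\lambda)\cdot h$ and $d(\lambda\cdot h)$ agree in top degree. For $h=t^\xi$ this follows from the first sentence, and for general $h$ it follows by Fourier expansion.

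Over $O$ the action is locally free, since $X_N(x)=0$ forces $\langle\phi^*\theta,X\rangle_x=0$. For $h$ with compact support in $O$, (E2) and Stokes' theorem now give
\[
\int_N\beta\cdot h=\int_N\phi^*h\;\kappa(\beta)\,e^\omega.
\]
The forms $\kappa(\beta)$, $y_j$ and $\omega_0=\omega-\sum A_j\wedge y_j$ are horizontal. So in top degree $\kappa(\beta)e^\omega$ equals $\kappa(\beta)e^{\omega_0}\prod_j(A_j\wedge y_j)$. Apply Fubini's theorem. The $A_j$ contribute a factor $\vol(H)$ along the orbits, and the $y_j$ contribute $\vol(H)$ times Haar measure.
\end{proof}

\section{Residue formula for quasi-Hamiltonian spaces}

Call a subtorus $S\subset T$ \emph{regular} if no root vanishes on its Lie algebra $\lies$. Its centralizer is then $T$, so $\Phi(M^S)\subset T$. Only regular subtori are considered below; on the others the factor $\D$ is zero.

Let $\F(S)$ be the set of components $F$ of $M^S$ which are not fixed pointwise by a larger subtorus. Equivalently, $T/S$ acts locally freely at some point of $F$. Since $M$ is compact, there are finitely many such pairs $(S,F)$. Let $\F(S)_{\rm l.f.}\subset\F(S)$ consist of the $F$ on which $T/S$ acts locally freely everywhere.

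For $F\in\F(S)$ we apply the notation of Section 1.2 to $V=\lies$ and $\enn=\Lambda^w\cap\lies$. Choose
\begin{itemize}
\item a finite set $\Delta_F\subset\emm\setminus\{0\}$ whose hyperplanes are the kernels in $\lies$ of the roots and of the weights of the normal bundle of $F$;
\item a diagonal basis $OB(F)$ for $\Delta_F$;
\item an element $\mu(F)\in\liet$ with $c\exp\mu(F)\in\Phi(F)$, regarded as a linear form on $\lies$.
\end{itemize}
The rationality of the inner product ensures that $\enn$ is a lattice in $\lies$ and that $\Delta_F$ exists.

The point $\mu(F)$ need not be generic. We therefore fix one $v\in\liet$ such that, for every $F$, the form $v|_\lies$ lies in no proper subspace spanned by a subset of $\Delta_F$. For small $\epsilon>0$ the point $\mu(F)+\epsilon v$ is generic, and $\mathcal R(F,\sigma)=\mathcal R(\mu(F)+\epsilon v,\sigma)$ does not depend on $\epsilon$. Given $\eta\in H_T^*(M)$, define a class in $H^*(F)$ by
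\begin{equation}\label{e:term}
I_{F,\sigma}=\frac1{|\emm/\emm_\sigma|}\Res^\sigma\Biggl(\D^2(X)\sum_{m\in\mathcal R(F,\sigma)}
\frac{\eta(X)\,e^{(\mu(F)-m)(X)}}{e_F(X)\prod_{\alpha\in\sigma}(1-e^{\alpha(X)})}\Biggr).
\end{equation}

Let $S^\perp\subset T$ be the subtorus whose Lie algebra is orthogonal to $\lies$. It is a finite cover of $T/S$. To extend $I_{F,\sigma}$ to an $S^\perp$-equivariant class, evaluate $\D$, $\eta$ and the $T$-equivariant class $e_F$ at $X+Y$, with $Y\in\operatorname{Lie}(S^\perp)$, and expand formally in $Y$. For $F\in\F(S)_{\rm l.f.}$ put
\[
F\quott(T/S)=\bigl(F\cap\Phi^{-1}(c\exp\mu(F))\bigr)/S^\perp,
\]
and let $\kappa_{T/S}$ be the Kirwan map of this quotient. It kills all but finitely many terms of the expansion.

\begin{theorem}[Residue formula]\label{t:main}
Let $M$ be a compact quasi-Hamiltonian $G$-space, let $c\in T$ be a regular value of $\Phi$, and let $\eta\in H_T^*(M)$. Then
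\begin{equation}\label{e:main}
\frac1{|W|}\int_{Z/T}\kappa(\D\eta)\,e^\omega
=\frac{(-1)^{n_+}}{|W|\vol(T)^2}\sum_S\sum_{F\in\F(S)}\sum_{\sigma\in OB(F)}\int_FI_{F,\sigma}\,e^\omega.
\end{equation}
If $c$ is central and $\eta\in H^*_G(M)$, the left side equals $\int_{M_{\rm red}}\kappa(\eta)e^\omega$. Each $F\in\F(S)_{\rm l.f.}$ is symplectic, and with the symplectic orientations
\begin{equation}\label{e:lf}
\int_FI_{F,\sigma}\,e^\omega=\vol(S^\perp)^2\int_{F\quott(T/S)}\kappa_{T/S}(I_{F,\sigma})\,e^\omega.
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma \ref{l:dh} to $(U,\tilde\omega,\phi)$ with $\beta=\D\eta\,\psi^*\Theta$. The distribution $u=\sum a(\xi)t^{-\xi}$ is smooth near $c$, and by Lemma \ref{l:dual}
\begin{equation}\label{e:value}
u(c)=\vol(T)^2\int_{Z/T}\kappa(\D\eta)\,e^\omega.
\end{equation}

We compute $a(\xi)$. It is zero if $\D(\xi)=0$, so assume $\D(\xi)\ne0$. Let $F$ be a component of the zero set of $\xi_M$, and let $S$ be the largest subtorus fixing $F$ pointwise. Then $\xi\in\lies$, $F\in\F(S)$, and $\xi$ is $\Delta_F$-regular. Conversely, if $F\in\F(S)$ and $\xi\in\lies$ is $\Delta_F$-regular, then no normal weight of $F$ vanishes at $\xi$, so $F$ is a component of that zero set.

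On such an $F$ we have $\psi=0$ and $\tilde\omega=\omega$. Also $\langle\phi^*\theta,\xi\rangle=0$ there, so $\phi^\xi$ is the constant $c^\xi e^{2\pi i\langle\mu(F),\xi\rangle}$. Put
\[
f_F(X)=\D^2(X)\int_F\frac{\eta(X)\,e^\omega}{e_F(X)}\in R_{\Delta_F}.
\]
The integrand of $a(\xi)$ extends by zero to $M$, and (E3) together with \eqref{e:thom} gives
\[
a(\xi)=(-1)^{n_+}c^\xi\sum_Ff_F(2\pi i\xi)\,e^{2\pi i\langle\mu(F),\xi\rangle}.
\]
Now collect the terms belonging to each $F$. As distributions in $\zeta\in\liet$,
\[
u(c\exp(-\zeta))=(-1)^{n_+}\sum_S\sum_{F\in\F(S)}\
\sum_{\substack{\xi\in\Lambda^w\cap\lies\\ \Delta_F\text{-regular}}}
f_F(2\pi i\xi)\,e^{2\pi i\langle\mu(F)+\zeta,\xi\rangle}.
\]
Near $\zeta=\epsilon v$, Theorem \ref{t:sz} identifies the inner sum with the polynomial
\[
\sum_{\sigma\in OB(F)}\Res^\sigma\bigl(f_F(X)K_\sigma(\mu(F)+\zeta,X)\bigr).
\]
Both sides are continuous there, so we may put $\zeta=\epsilon v$. Letting $\epsilon\to0$ and using \eqref{e:value} gives \eqref{e:main}. The assertion for central $c$ is Lemma \ref{l:weyl}.

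Finally let $F\in\F(S)_{\rm l.f.}$ and $x\in F$. Since $\omega_x$ is $S$-invariant, the kernel of $\omega|_F$ at $x$ is $(\ker\omega_x)^S$. This is zero, because $\ker\omega_x$ is an equivariant image of a subspace of $\liep$, and $\liep^S=0$. So $F$ is symplectic.

On $F$ the form $\phi^*\theta$ is orthogonal to $\lies$, so $(c\exp\mu(F))^{-1}\phi$ maps $F$ to $S^\perp$. This map is a submersion, because $S^\perp$ acts locally freely and $\omega|_F$ is nondegenerate. Apply Lemma \ref{l:dh} to it, with any closed $S^\perp$-equivariant form $\beta$. By (E3) all the coefficients with $\xi\neq0$ vanish. Hence
\begin{equation}\label{e:const}
\int_F\beta(0)\,e^\omega=\vol(S^\perp)^2\int_{F\quott(T/S)}\kappa_{T/S}(\beta)\,e^\omega.
\end{equation}
Applied to the homogeneous parts of the extension of $I_{F,\sigma}$, this gives \eqref{e:lf}.
\end{proof}

\begin{remark}\label{r:common}
One may also use a single arrangement, containing any additional hyperplanes one wishes. Take a finite rational arrangement in $\liet$ which contains the root hyperplanes and has every infinitesimal stabilizer $\liet_x$ among its intersections. Then \eqref{e:main} holds with $\lies$ running over the regular intersections, $F$ over all components of $M^S$, and $\Delta_F$ the arrangement induced on $\lies$. In the proof, assign $\xi$ to the smallest intersection $\lies$ containing it. The zero set of $\xi_M$ is then $M^S$, and the rest is unchanged.
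\end{remark}

\section{Jeffrey--Song}

We first give a condition under which the index set of \cite{JS} is the correct one.

\begin{corollary}\label{c:roots}
Suppose that for every regular $S$ and every $F\in\F(S)_{\rm l.f.}$, each normal weight of $F$ is proportional to the restriction of a root. Let $OB(S)$ be a diagonal basis for the root arrangement in $\lies$. Then the left side of \eqref{e:main} equals
\[
\frac{(-1)^{n_+}}{|W|}\sum_S\frac{\vol(S^\perp)^2}{\vol(T)^2}\sum_{\sigma\in OB(S)}\
\sum_{F\in\F(S)_{\rm l.f.}}\int_{F\quott(T/S)}\kappa_{T/S}(I_{F,\sigma})\,e^\omega.
\]
\end{corollary}

\begin{proof}
It suffices to show that every $F'\in\F(S')$ lies in $\F(S')_{\rm l.f.}$. Choose $x\in F'$ whose stabilizer in $T$ has maximal dimension, and let $S\supset S'$ be the identity component of that stabilizer. The component $F$ of $M^S$ through $x$ is contained in $F'$, and by maximality $F\in\F(S)_{\rm l.f.}$. If $F\ne F'$, any normal weight of $F$ in $F'$ vanishes on $\lies'$. Then so does a root, which contradicts the regularity of $S'$. Hence $F=F'$ and $S=S'$.
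\end{proof}

Theorem \ref{t:main} differs from \cite[Theorem 5.5]{JS} in three respects.

\smallskip\noindent(1) \emph{The index set.} Only the components in $\F(S)_{\rm l.f.}$ appear in \cite{JS}, written as on the right side of \eqref{e:lf}. The other terms do not cancel in general, as Section 7 shows. In passing from Lemma 4.4 to Proposition 4.9 of \cite{JS}, the integrand is divided by $1-e^{Y_1}$, which is not invertible in equivariant cohomology. In Example \ref{x:sphere}, this step loses exactly the constant Fourier coefficient.

\smallskip\noindent(2) \emph{The choices.} The induction in \cite{JS} distinguishes a circle $\hat T_1\subset S$ and adjoins a corresponding form $\hat e_1$ to each arrangement. No such circle is needed here; Remark \ref{r:common} explains how extra hyperplanes may be added. The summands also depend on the representatives $m$ of $\emm/\emm_\sigma$. When $\mu(F)$ is not generic, the vector $v$ selects them consistently.

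\smallskip\noindent(3) \emph{The constants.} The stabilizer orders $n_1$ and $n_0'$ of \cite{JS} are absorbed in our weighted integrals. The sign and the volume factors reflect our orientations and metric.

\smallskip
Up to this normalization, \eqref{e:const} is the identity underlying \cite[Proposition 6.5]{JS}. It is quoted there from \cite{AMW1}, with the suggestion that a direct proof should exist. The last paragraph of the proof of Theorem \ref{t:main} supplies one.

\section{Applications}

\begin{examp}\label{x:sphere}
Let $G=T=\RR/\ZZ$ rotate a sphere $M$ of area $a$, where $0<a<1$. Take the moment map with image $[0,a]$, and let $\Phi$ be its reduction modulo $\ZZ$. Let $\eta=1$ and $a<c<1$, so that $M_{\rm red}$ is empty.

The only components counted in \cite{JS} are the two poles, with $S=T$. We have $e_F=X$ at the maximum and $e_F=-X$ at the minimum. Whatever lifts and representatives are used, the values of $\mu(F)-m$ satisfy $p_+\equiv a-c$ and $p_-\equiv-c$ modulo $\ZZ$. The poles contribute
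\[
\Res_{X=0}\frac{e^{p_+X}-e^{p_-X}}{X(1-e^X)}=p_--p_+\equiv-a\pmod\ZZ.
\]
This is never zero. So the printed formula fails, and no choice of lifts or of a nonzero overall constant repairs it.

In Theorem \ref{t:main} we have $p_+=1+a-c$ and $p_-=1-c$, so the poles give $-a$. The additional pair $S=\{e\}$, $F=M$ gives $a$, and the total is $0$. If instead $0<c<a$, then $p_+=a-c$ and the total is $1$, as it should be for a point.
\end{examp}

\begin{examp}\label{x:cp5}
Let $G=SU(2)\times SU(2)$, with orthonormal coordinates $x,y$ on $\liet$ in which $\Lambda=\ZZ^2$. Then $\D=4xy$. Let $E_1,E_2$ be the standard representations of the two factors, and let
\[
M=\mathbb P(E_1\oplus E_1\oplus E_2)=\CC P^5.
\]
Give $M$ the Fubini--Study form of class $ah$, where $h$ is the hyperplane class and $a>0$ is small. Exponentiating the moment map makes $M$ quasi-Hamiltonian \cite[Section 2.4]{AMW2}, without changing the 2-form on the fixed sets of regular subtori. Take $\eta=1$ and $c=(-1,-1)$, so that $M_{\rm red}$ is again empty.

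Besides $T$, the subtori which occur are the circles $y=x$ and $y=-x$. Each fixes two copies $F_\pm$ of $\CC P^2$, and these contain $T$-fixed points. For either circle,
\[
\emm=\ZZ x,\qquad \mu(F_\pm)\equiv\pm ax \pmod{\emm},\qquad e_{F_\pm}=(h\pm2x)^3.
\]
Therefore
\[
f_{F_\pm}(x)=16x^4\int_{\CC P^2}\frac{e^{ah}}{(h\pm2x)^3}=\pm a^2x-3a\pm\frac3x,
\]
and
\[
\Res_{x=0}\frac{f_{F_+}(x)\,e^{ax}}{1-e^x}
=\Res_{x=0}\frac{f_{F_-}(x)\,e^{(1-a)x}}{1-e^x}=\frac32.
\]
These four components contribute $6$ to the triple sum in \eqref{e:main}. The sets $\F(S)_{\rm l.f.}$ contain just the components of $M^T$, all with the arrangement $xy(x^2-y^2)=0$. Together they must contribute $-6$ rather than $0$. So the additional terms are needed for simply connected groups too.
\end{examp}

\begin{examp}
For $M=G^{2g}$, with $\Phi$ the product of commutators, every regular subtorus has fixed set $F=T^{2g}$ and the normal weights are roots. Corollary \ref{c:roots} applies, with the single term $S=T$. For $G=SU(n)$ this is the setting of \cite{JK3}.

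As a check on the constants, take $G=SU(2)$, $g=2$ and $c=-1$. Let the coroot have squared length $2$, and let $Y$ be the positive root. Then $\vol(T)^2=2$, $\int_Fe^\omega=4$ and $e_F=\pm Y^4$. The sign is determined by the positivity of volume, and \eqref{e:main} gives
\[
\int_{M_{\rm red}}e^\omega=\Res_{Y=0}\frac{e^{Y/2}}{Y^2(1-e^Y)}=\frac1{24}.
\]
The generic stabilizer is $\{\pm1\}$, so the unweighted volume is the known value $1/12$.
\end{examp}

\begin{thebibliography}{99}

\bibitem{AMM} A. Alekseev, A. Malkin, E. Meinrenken, Lie group valued moment maps. \emph{J. Differential Geom.} \textbf{48} (1998) 445--495.

\bibitem{AMW1} A. Alekseev, E. Meinrenken, C. Woodward, Group-valued equivariant localization. \emph{Invent. Math.} \textbf{140} (2000) 327--350.

\bibitem{AMW2} A. Alekseev, E. Meinrenken, C. Woodward, Duistermaat--Heckman measures and moduli spaces of flat bundles over surfaces. \emph{Geom. Funct. Anal.} \textbf{12} (2002) 1--31; arXiv:math/9903087.

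\bibitem{AB} M.F. Atiyah, R. Bott, The moment map and equivariant cohomology. \emph{Topology} \textbf{23} (1984) 1--28.

\bibitem{BBV} V. Baldoni, A. Boysal, M. Vergne, Multiple Bernoulli series and volumes of moduli spaces of flat bundles over surfaces. arXiv:1301.4127.

\bibitem{BGV} N. Berline, E. Getzler, M. Vergne, \emph{Heat Kernels and Dirac Operators}. Springer-Verlag, 1992.

\bibitem{BV1} M. Brion, M. Vergne, Arrangement of hyperplanes I: Rational functions and Jeffrey--Kirwan residue. \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{32} (1999) 715--741.

\bibitem{BV2} M. Brion, M. Vergne, Arrangement of hyperplanes II: The Szenes formula and Eisenstein series. \emph{Duke Math. J.} \textbf{103} (2000) 279--302.

\bibitem{GK} V. Guillemin, J. Kalkman, The Jeffrey--Kirwan localization theorem and residue operations in equivariant cohomology. \emph{J. Reine Angew. Math.} \textbf{470} (1996) 123--142.

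\bibitem{GS} V. Guillemin, S. Sternberg, \emph{Supersymmetry and Equivariant de Rham Theory}. Springer-Verlag, 1999.

\bibitem{JK1} L.C. Jeffrey, F.C. Kirwan, Localization for nonabelian group actions. \emph{Topology} \textbf{34} (1995) 291--327.

\bibitem{JK3} L.C. Jeffrey, F.C. Kirwan, Intersection theory on moduli spaces of holomorphic bundles of arbitrary rank on a Riemann surface. \emph{Ann. of Math.} \textbf{148} (1998) 109--196.

\bibitem{JS} L. Jeffrey, J.-H. Song, Intersection numbers in quasi-Hamiltonian reduced spaces. \emph{Pure Appl. Math. Q.} \textbf{2} (2006) 837--865; arXiv:math/0312345.

\bibitem{L} Y. Loizides, Norm-square localization for Hamiltonian $LG$-spaces. arXiv:1604.01965.

\bibitem{Ma} S.K. Martin, Symplectic quotients by a nonabelian group and by its maximal torus. arXiv:math/0001002.

\bibitem{Me} E. Meinrenken, Witten's formulas for intersection pairings on moduli spaces of flat $G$-bundles. \emph{Adv. Math.} \textbf{197} (2005) 140--197; arXiv:math/0312355.

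\bibitem{P} O. Plamenevskaya, A residue formula for $SU(2)$-valued moment maps. arXiv:math/9906093.

\bibitem{Sz} A. Szenes, Iterated residues and multiple Bernoulli polynomials. \emph{Internat. Math. Res. Notices} (1998), no.~18, 937--956; arXiv:hep-th/9707114.

\end{thebibliography}
\end{document}
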